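# On the emergence of de Sitter spacetime from an arbitrary tilted flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Robertson–Walker universe sourced by a viscous, heat-conducting fluid that moves relative to the isotropic observers. The flow may be inhomogeneous, accelerated and rotating, and no equation of state is assumed. On every compact spatial section other than the sphere, any nonzero tilt forces $|\rho+p|\le\max\big(2\eta\,|\dot T/T+\Theta/3|\big)$, where $\eta$ is the shear viscosity, $T$ the temperature and $\Theta$ the expansion. The same holds on the sphere if the tilt has no zero, and for bounded flows in infinite flat space if the tilt does not decay. If the null energy condition holds, $\rho>0$, and the fluid cools at least as fast as radiation, the spacetime is therefore de Sitter. Exact solutions show that the cooling threshold is optimal and that the sphere is a true exception. The proof rests on a sphere theorem for a nonlinear conformal Killing equation, which needs no curvature assumption.

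## 1 Introduction

De Sitter spacetime is the only expanding universe whose stress tensor selects no rest frame. This suggests a way of deriving the equation of state $p=-\rho$: require that a Robertson–Walker (RW) geometry be generated by a fluid that is *tilted*, that is, in motion relative to the isotropic observers [1].

Marinoni and Steigerwald [2] developed this idea for flat spatial sections and a homogeneous, irrotational, geodesic flow. They concluded that an imperfect fluid moving in this way must have $p=-\rho$, and they left curved sections and perturbations as open problems. Their derivation discards the heat flux because the temperature depends only on time. As we show in §3.1, that step fails for tilted observers, whose rest spaces are not the surfaces of constant time.

With heat flux, de Sitter spacetime is not the only solution. Coley and Tupper [3] showed that flat RW metrics can be sourced by dissipative fluids in axial or radial motion. Herrera, Di Prisco and Ibáñez [4] re-examined the radial models and noted that heat conduction alone cannot support them. These works prescribe the symmetry of the flow. We know of no result that says when a general tilted flow forces $p=-\rho$.

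Here we give such a result, for any spatial curvature and any dimension $d\ge3$ of space (Theorem 2 and its corollary). The field equations imply, on each spatial section, an equation of the form
$$\tfrac12\mathcal L_W\bar g=\varphi\,\bar g-c\,W\otimes W .$$
For constant $c$, its solutions are the $m$-modified conformal vector fields of Zhang and Chen [5]. On compact manifolds they are known to vanish under sign conditions on the Ricci tensor or integral conditions on $\varphi$ [6–8]. Sharma and Poddar [8] also proved that a compact Einstein manifold carrying a nonzero *closed* solution is a round sphere, and they asked about the non-closed case. We prove that any compact manifold carrying a nonzero solution is homeomorphic to a sphere (Theorem 1). Neither closedness nor a curvature condition is needed, and $c$ may be any nowhere vanishing function.

We use the signature $(-,+,\dots,+)$ and set the speed of light to one. All fields are smooth, and manifolds are connected and without boundary. Vectors are identified with covectors, and $XY=\frac12(X\otimes Y+Y\otimes X)$. A prime denotes $d/d\tau$, where $\tau$ is cosmic time, and a dot denotes the derivative along the fluid.

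## 2 A general class of tilted observers

This section is purely kinematical. We relate the shear and the temperature gradient of an arbitrary flow to a vector field on each spatial section.

The RW line element is
$$ds^2=-d\tau^2+a(\tau)^2g_k, \tag{1}$$
where $g_k$ is a complete metric of constant curvature $k\in\{0,\pm1\}$. A section $\Sigma$ of constant $\tau$ has unit normal $n=\partial_\tau$, metric $\bar g=a^2g_k$ and second fundamental form $K=H\bar g$, with $H=a'/a$.

We write the fluid velocity as $u=\gamma(n+v)$, with $v$ tangent to $\Sigma$ and $\gamma=(1-|v|^2)^{-1/2}$. The projector on its rest space is $h=g+uu$. The projection of $n$ is
$$N=n-\gamma u,\qquad N\cdot N=\gamma^2-1 .$$
Expansion, shear and vorticity are defined by
$$\nabla_\mu u_\nu=\frac{\Theta}{d}h_{\mu\nu}+\sigma_{\mu\nu}+\omega_{\mu\nu}-u_\mu\dot u_\nu .$$
Given a temperature $T>0$, we set
$$A_\mu=h_\mu{}^\nu\partial_\nu\ln T+\dot u_\mu,\qquad C=\frac{\dot T}{T}+\frac{\Theta}{d}. \tag{2}$$
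The vector $A$ drives heat conduction. The scalar $C$ compares the cooling of the fluid with that of radiation. It vanishes for adiabatically expanding radiation and is negative for an adiabatically expanding monatomic gas.

It is classical that $u/T$ is a conformal Killing vector in equilibrium (see, e.g., [9]). In general, the definitions above give
$$\frac T2\,\mathcal L_{u/T}\,g=\frac{\Theta}{d}\,g+\sigma-uA+C\,uu. \tag{3}$$
Now split $u/T=(\gamma/T)\,n+W$, where
$$W=\frac{\gamma v}{T}.$$
Restricting (3) to vectors tangent to $\Sigma$ yields
$$\frac T2\,\mathcal L_W\bar g+\gamma K=\frac{\Theta}{d}\,\bar g+\sigma|_\Sigma-\gamma\,v\,A|_\Sigma+\gamma^2C\,vv. \tag{4}$$
This identity holds on any spacelike hypersurface of any spacetime.

A family of homogeneous flows will supply examples. Let $s$ be a unit vector field of $g_k$ such that $\frac12\mathcal L_sg_k=\kappa(g_k-ss)$, with $\kappa$ constant. We can take a parallel field in flat space or on a torus ($\kappa=0$), the Hopf field on $S^3$ ($\kappa=0$), or the normal to a family of horospheres in hyperbolic space ($\kappa=1$). For $T=T(\tau)$ and a rapidity $\beta(\tau)>0$, put
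$$u=\cosh\beta\;n+\sinh\beta\;\frac sa,\qquad e=\sinh\beta\;n+\cosh\beta\;\frac sa . \tag{5}$$
Then $N=-\sinh\beta\;e$. The expansion rate is $\gamma H+\beta'\sinh\beta$ along $e$, and $\gamma H+(\kappa/a)\sinh\beta$ in every transverse direction. The acceleration is $(\gamma\beta'+H\sinh\beta)\,e$. Hence
$$\sigma=\sinh\beta\Big(\beta'-\frac\kappa a\Big)\Big(ee-\frac hd\Big),\qquad A=\sinh\beta\,\big[\ln(aT\sinh\beta)\big]'\,e, \tag{6}$$
$$C=\gamma\,[\ln(aT)]'+\frac{\sinh\beta}{d}\Big(\beta'+\frac{(d-1)\kappa}{a}\Big). \tag{7}$$
The observers of [2] correspond to $k=0$ and $\sinh\beta=q/a$, with $q$ constant.

## 3 Dynamics

We now ask which RW metrics can be sourced by an imperfect fluid with an arbitrary velocity $u$. We first extract a constraint on $W$ from the field equations and then draw its consequences.

### 3.1 Einstein's field equations

For the metric (1), the field equations say that the stress tensor is
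$$\mathcal T=(\rho+p)\,nn+p\,g, \tag{8}$$
where
$$8\pi G\rho=\frac{d(d-1)}2\Big(H^2+\frac k{a^2}\Big),\qquad 8\pi G(\rho+p)=(d-1)\Big(\frac k{a^2}-H'\Big).$$
A cosmological constant, if present, is absorbed in $\rho$ and $p$. As in [2,3], the source is an Eckart fluid [10]:
$$\mathcal T=\varepsilon\,uu+P\,h+2\,uQ+\Pi,\qquad \Pi=-2\eta\,\sigma,\qquad Q=-\chi TA. \tag{9}$$
The shear viscosity $\eta$ and the conductivity $\chi$ may vary in space and time. The pressure $P$ includes any bulk viscous term.

Insert $n=\gamma u+N$ in (8) and compare with (9). Two of the resulting equations merely fix
$$\varepsilon=\gamma^2(\rho+p)-p,\qquad P=p+\frac{\gamma^2-1}{d}(\rho+p).$$
The other two are
$$-2\eta\,\sigma=(\rho+p)\Big(NN-\frac{\gamma^2-1}{d}\,h\Big),\qquad -\chi TA=(\rho+p)\,\gamma N. \tag{10}$$

If $Q$ or $\Pi$ vanishes at one point where $v\neq0$, then (10) gives $\rho+p=0$ on the whole section. This recovers the conclusion of [2] when there is no heat flux. However, for a geodesic flow with $T=T(\tau)$ we have $A=-(T'/T)N$, so that $Q=\chi T'N$. A homogeneous temperature therefore does not remove the heat flux. From now on we assume $\eta>0$ and $\chi>0$.

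The restrictions of $N$ and $h$ to $\Sigma$ are $-\gamma^2v$ and $\bar g+\gamma^2vv$. Equations (10) thus give
$$\sigma|_\Sigma=-\frac{\rho+p}{2\eta}\Big[\frac{(d-1)\gamma^2+1}{d}\,\gamma^2vv-\frac{\gamma^2-1}{d}\,\bar g\Big],\qquad A|_\Sigma=\frac{\rho+p}{\chi T}\,\gamma^3v .$$
We substitute these in (4) and collect all multiples of $\bar g$ in one function $\varphi$. The result is
$$\tfrac12\mathcal L_W\bar g=\varphi\,\bar g-c\,WW, \tag{11}$$
with
$$c=T\Big(\frac{\rho+p}{\ell}-C\Big),\qquad \frac1\ell=\frac{(d-1)\gamma^2+1}{2d\,\eta}+\frac{\gamma^2}{\chi T}. \tag{12}$$
Since $\gamma\ge1$, we have $0<\ell\le\min(2\eta,\chi T)$.

If the flow is geodesic, then $dT=TA-\dot T\,u$. Restricting this to $\Sigma$ gives a second constraint,
$$\bar\nabla T=T\Big(\frac{\gamma^2(\rho+p)}{\chi}-\dot T\Big)W. \tag{13}$$

### 3.2 Solutions

Suppose first that $W$ has no zero. Equation (11) then implies
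$$\operatorname{div}\frac{W}{|W|^d}=(d-1)\,c\,|W|^{2-d},$$
so $c$ must vanish somewhere on a compact section. Zeros of $W$ can absorb this flux, and the main task is to show that they can do so only on a sphere. The following theorem is proved in Appendices A and B.

**Theorem 1.** *Let $(\Sigma,\bar g)$ be a Riemannian manifold of dimension $d\ge3$. Let $W\not\equiv0$ satisfy (11) for some smooth functions $\varphi$ and $c$.*

*(a) If $\Sigma$ is compact and $c$ vanishes nowhere, then $W$ has a zero and $\Sigma$ is homeomorphic to $S^d$.*

*(b) The same conclusion holds, for arbitrary $c$, if $\Sigma$ is compact and $W=f\,\bar\nabla T$ for smooth functions $T$ and $f$, with $f$ nowhere zero.*

*(c) Let $\Sigma$ be Euclidean space. If $|W|$ is bounded, and $|W|\ge m>0$ on a sequence of round spheres whose radii tend to infinity, then $\inf|c|=0$.*

The only compact, simply connected space of constant curvature is the round sphere. This leads to our main result.

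**Theorem 2.** *Let an RW spacetime be sourced by the fluid (9), with $\eta,\chi>0$. Let $\Sigma$ be a compact section on which $v\not\equiv0$. If $\Sigma$ is the round sphere, assume also that $v$ has no zero.*

*(i) There is a point of $\Sigma$ at which $\rho+p=\ell\,C$. In particular,*
$$|\rho+p|\;\le\;\sup_\Sigma\Big[\min(2\eta,\chi T)\,\Big|\frac{\dot T}{T}+\frac\Theta d\Big|\Big]. \tag{14}$$

*(ii) If the flow is geodesic, there is also a point of $\Sigma$ at which $\rho+p=\chi\dot T/\gamma^2$.*

*(iii) Suppose instead that $\Sigma$ is Euclidean space, that $T$, $1/T$, $\gamma$ and $\ell$ are bounded on it, and that $|v|\ge v_0>0$ on a sequence of spheres whose radii tend to infinity. Then $\inf_\Sigma|\rho+p-\ell C|=0$, and (14) still holds.*

*Proof.* If (i) failed, $c$ would vanish nowhere, by (12). Theorem 1(a) would then make $\Sigma$ a sphere on which $v$ has a zero, and this is excluded. If (ii) failed, (13) and Theorem 1(b) would give the same contradiction. Part (iii) follows from Theorem 1(c), because $\rho+p-\ell C=\ell c/T$. Finally, (14) follows because $\rho+p$ is constant on $\Sigma$. ∎

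**Corollary.** *Assume $\rho+p\ge0$, and suppose that every section satisfies one of the following:*

1. *the hypotheses of (i) or (iii) hold, and $\dot T/T\le-\Theta/d$;*
2. *the hypotheses of (ii) hold, and $\dot T\le0$.*

*Then $P=-\varepsilon$, $Q=\Pi=0$, and the spacetime has constant curvature. If $\rho>0$, it is locally de Sitter.*

*Proof.* Theorem 2 gives $\rho+p\le0$, hence $\rho+p=0$. Thus $\mathcal T=-\rho g$, and conservation makes $\rho$ constant. A conformally flat Einstein metric has constant curvature. ∎

In summary, the homogeneity of the flow, its geodesic and irrotational character, and the flatness of space can all be dropped. The bound (14) does not involve the size of the tilt. On a torus, on a compact hyperbolic space, or on any nontrivial quotient of the sphere, an arbitrarily small tilt anywhere on the section is enough.

### 3.3 Sharpness of the hypotheses

We now build exact solutions that are not de Sitter. In each case the scale factor is arbitrary, subject to $\rho+p>0$ and $H>0$. Since no equation of state is imposed, it suffices to solve (10).

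**The cooling thresholds.** For the flows (5), equations (6) and (10) give
$$\frac{\rho+p}{2\eta}=\frac{\kappa/a-\beta'}{\sinh\beta},\qquad \frac{\gamma(\rho+p)}{\chi T}=\big[\ln(aT\sinh\beta)\big]'. \tag{15}$$
Take $\kappa=0$, $\sinh\beta=q\,a^{-r_1}$ and $T\propto a^{r_1+r_2-1}$, with $r_1,r_2>0$. Then
$$\eta=\frac{\gamma(\rho+p)}{2r_1H}>0,\qquad \chi T=\frac{\gamma(\rho+p)}{r_2H}>0 .$$
For $k=0$ these are models of the axial type of [3]. They have $\Theta=\gamma H(d-r_1|v|^2)$. If $r_1+r_2<1$, it follows that
$$\frac{\dot T}{T}\le-(1-r_1-r_2)\,\frac\Theta d .$$
The constant $1/d$ in the corollary therefore cannot be lowered.

For $r_1=1$ the flow is geodesic, and for $k=0$ it is exactly that of [2]. The temperature $T\propto a^{r_2}$ then grows arbitrarily slowly, so the threshold $\dot T\le0$ is optimal as well. This example also shows that the conclusion of [2] needs a thermal hypothesis.

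**The sphere.** Let $y>1$ be conformal time, so that $g=a^2\tilde g$ with $\tilde g=-dy^2+g_1$. Let $z$ be the cosine of the polar angle on $S^d$. With respect to $g_1$, it satisfies $\nabla^2z=-zg_1$ and $|\nabla z|^2=1-z^2$. Define $u$ and $T$ by
$$\frac uT=\Phi\,\xi,\qquad \xi=2y\,\partial_y+\nabla z,\qquad \Phi=e^{y^2-4z}.$$
The vector $\xi$ is timelike, because $L^2:=-\tilde g(\xi,\xi)=4y^2-1+z^2>3$. Also $\gamma L=2y$. Lowering indices with $\tilde g$, we have
$$\tfrac12\mathcal L_\xi\tilde g=-z\tilde g-(2+z)\,dy^2,\qquad d\ln\Phi=-6y\,dy-4\xi .$$
Up to a multiple of $g$, the left side of (3) is therefore $T\Phi$ times
$$-(2+z)\,nn+3\gamma L^2\,nu-4L^2\,uu .$$
With $n=\gamma u+N$, this expression becomes
$$-(2+z)\,NN+\gamma(3L^2-4-2z)\,uN-\big[(2+z)\gamma^2+4(y^2-1+z^2)\big]\,uu .$$
Reading off $\sigma$, $A$ and $C$ from (3), we find that $C<0$ everywhere and that (10) holds with
$$\frac{\rho+p}{2\eta}=T\Phi\,(2+z)>0,\qquad \frac{\rho+p}{\chi T}=T\Phi\,(3L^2-4-2z)>0 .$$
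The tilt vanishes only at the two poles. The extra hypothesis on the sphere in Theorem 2(i) is thus necessary.

**Infinite hyperbolic space.** In (5), take $\kappa=1$, $\beta'=1/(2a)$ and $[\ln(aT)]'=-\coth\beta/(4a)$. Both right sides in (15) are positive, while (7) gives $C<0$ as long as $|v|\le1/2$. Part (iii) therefore has no analogue for $k=-1$.

### 3.4 A tilted slicing of the whole de Sitter spacetime

The flows (5) also answer the question in [2] about tilted coordinates with curved sections. Take $\kappa=0$ and $\sinh\beta=q/a$, so that the flow is geodesic. Introduce proper time by $d\tau=\gamma\,dt$, and drag the spatial coordinates along the Killing field $s$ at the rate $q/a^2$ per unit $t$. The metric becomes
$$ds^2=-dt^2+2q\,dt\,\vartheta+a^2g_k,\qquad \vartheta=g_k(s,\cdot).$$
In de Sitter spacetime $a'^2=H_\Lambda^2a^2-k$. In terms of $t$, this reads $(da^2/dt)^2=4(a^2+q^2)(H_\Lambda^2a^2-k)$, and it is solved by
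$$a^2=kH_\Lambda^{-2}\cosh^2(H_\Lambda t)+q^2\sinh^2(H_\Lambda t).$$
For $k=0$ this is the scale factor of [2]. For $k=1$ and the Hopf field, $a$ never vanishes and $\tau$ ranges over $\mathbb R$ when $t$ does. These rotating geodesic observers thus fill all of four-dimensional de Sitter spacetime without caustics, whereas the flat coordinates of [2] cover only part of it.

## 4 Departures from exact symmetry

The derivation of (11) and (13) used only that $K$ is proportional to $\bar g$ and that (8) holds on $\Sigma$. The two pointwise relations of Theorem 2 therefore hold on any compact hypersurface with these properties, in any spacetime. The exceptional hypersurfaces are then those homeomorphic to a sphere.

When the tilt has no zero, these two properties can be relaxed as well. Let $\Sigma$ be any compact spacelike hypersurface on which $v\ne0$ everywhere. Put $\hat v=v/|v|$ and $e=\gamma(\hat v+|v|n)$, so that $\hat v=\gamma(e-|v|u)$. For a symmetric tensor $X$ on $\Sigma$, define
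$$X^\parallel=\frac{d\,X(\hat v,\hat v)-\operatorname{tr}X}{d-1}.$$
Direct differentiation gives
$$\operatorname{div}\frac{W}{|W|^d}=-(d-1)\,|W|^{-d}\big(\tfrac12\mathcal L_W\bar g\big)^\parallel .$$
The integral over $\Sigma$ is zero, so the right side vanishes at some point. At that point (4) becomes
$$\Big(\gamma^2+\frac1{d-1}\Big)\sigma(e,e)-\gamma^2|v|\,A\cdot e+\gamma^2|v|^2C=\gamma K^\parallel . \tag{16}$$

Let $\delta\Pi$ and $\delta Q$ measure the departure of the stress tensor from (8):
$$\Pi(e,e)=\frac{d-1}{d}(\rho+p)\gamma^2|v|^2+\delta\Pi,\qquad Q\cdot e=-(\rho+p)\gamma^2|v|+\delta Q .$$
Insert the laws (9) in (16) and multiply by $\ell/(\gamma^2|v|^2)$. The two terms of $1/\ell$ in (12), multiplied by $\ell$, are positive weights with sum one. At the same point we therefore have
$$|\rho+p-\ell C|\le\frac{\ell\,|K^\parallel|}{\gamma|v|^2}+\frac{1}{\gamma^2|v|^2}\max\Big(\frac{d}{d-1}|\delta\Pi|,\;|v|\,|\delta Q|\Big). \tag{17}$$
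Theorem 2(i) thus survives departures from isotropy that are small compared with $|v|^2$. This is an estimate on a single section, and it says nothing about dynamical stability.

Equation (16) does not depend on Eckart's laws, which is useful given their known instabilities [11]. In an exact RW spacetime, (8) gives
$$\Pi^{\mu\nu}\sigma_{\mu\nu}=(\rho+p)\gamma^2|v|^2\sigma(e,e),\qquad Q\cdot A=-(\rho+p)\gamma^2|v|\,A\cdot e .$$
Suppose that $\rho+p>0$. Suppose also that stress and heat flux are dissipative, meaning that both contractions are nonpositive and nowhere both zero. Then (16) forces $C>0$ somewhere. Whatever its constitutive laws, such a fluid cannot be tilted everywhere on a compact section while cooling as fast as radiation.

## 5 Discussion and conclusions

A tilted imperfect fluid can generate an RW geometry other than de Sitter, but only under narrow conditions. In the setting of Theorem 2, ordinary matter with $\rho+p>0$ must somewhere cool more slowly than radiation. Moreover, the supremum of $2\eta|C|/(\rho+p)$ must be at least one. Since $\eta/(\rho+p)$ is of the order of a collision time, this places the fluid outside the usual hydrodynamic regime. Conversely, (14) shows that a weakly dissipative tilted source has $p$ close to $-\rho$.

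On the geometric side, Theorem 1(a) partly answers the question of [8]. A compact Einstein manifold of dimension $d\ge3$ with a nonzero $m$-modified conformal field, closed or not, is a topological sphere. For $d=3$ it is therefore the round sphere. We have not shown that it is round when $d>3$. It also remains to extend (17) to flows whose tilt has zeros.

## Appendix A. The zeros of the tilt

In both appendices $g$ denotes the Riemannian metric of $\Sigma$, and $W\not\equiv0$ solves (11). We use Liouville's theorem: for $d\ge3$, the conformal Killing fields of Euclidean space are polynomials of degree at most two. The linear ones are $\lambda x+\Omega x$, with $\Omega$ antisymmetric. The homogeneous quadratic ones are
$$V_b(x)=2(b\cdot x)\,x-|x|^2b,$$
and they satisfy $V_b\cdot V_{\tilde b}=|x|^4\,b\cdot\tilde b$.

**Lemma 1.** *At no point does $W$ vanish together with its first and second derivatives.*

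*Proof.* This is the standard prolongation argument [12]. Differentiate the trace-free part of (11) twice in local coordinates. We obtain a linear algebraic system for $\partial^3W$ whose right side is locally bounded by a multiple of $|W|+|\partial W|+|\partial^2W|$.

A solution of the homogeneous system is a cubic conformal Killing field of a flat metric, so it is zero. Hence, locally,
$$|\partial^3W|\le\text{const}\,\big(|W|+|\partial W|+|\partial^2W|\big).$$
By Gronwall's inequality, the set where $W$, $\partial W$ and $\partial^2W$ all vanish is open. It is also closed, and $W\not\equiv0$, so it is empty. ∎

Take normal coordinates at a zero $o$ of $W$, and expand in homogeneous polynomials:
$$W=W_1+W_2+W_3+\dots,\qquad \varphi=\varphi_0+\varphi_1+\varphi_2+\dots,\qquad g=\delta+g^{(2)}+\dots$$
Here $g^{(2)}_{ij}x^j=0$. The terms of degree 0 and 1 in (11) say that $W_1$ and $W_2$ are conformal Killing fields of $\delta$. Thus
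$$W_1=\lambda x+\Omega x,\qquad W_2=V_b,\qquad \lambda=\varphi_0 .$$

**Lemma 2.** *If $c(o)\neq0$, the zero $o$ is isolated.*

*Proof.* If $\lambda\ne0$, then $\lambda+\Omega$ is invertible and the claim follows. If $\lambda=0$ and $\Omega=0$, then $b\ne0$ by Lemma 1, and $|W|=|b||x|^2+O(|x|^3)$.

There remains the case $\lambda=0$, $\Omega\ne0$, in which a conformal Killing field could have non-isolated zeros [13]. Suppose that zeros $x_j\ne0$ tend to $0$, with $x_j/|x_j|\to Z$. Then $\Omega Z=0$.

Let $b_0$ be the orthogonal projection of $b$ on $\ker\Omega$. Project the equation $W(x_j)=0$ on $\ker\Omega$, divide by $|x_j|^2$ and pass to the limit. This gives $V_{b_0}(Z)=0$, hence $b_0=0$. We may therefore write $b=-\Omega\tilde b$, and in particular $b\cdot\tilde b=0$. With Euclidean scalar products,
$$(x+V_{\tilde b})\cdot W=|x|^2(b+\Omega\tilde b)\cdot x+|x|^4\,b\cdot\tilde b+x\cdot W_3+O(|x|^5)=x\cdot W_3+O(|x|^5).$$
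Evaluating at $x_j$ and passing to the limit gives $Z\cdot W_3(Z)=0$.

The terms of degree 2 in (11) are
$$\tfrac12\mathcal L_{W_3}\delta=\varphi_2\,\delta-c(o)\,(\Omega x)(\Omega x)-\tfrac12\mathcal L_{\Omega x}\,g^{(2)}. \tag{A1}$$
Contract (A1) twice with $x$. The second term on the right drops out because $x\cdot\Omega x=0$. The third drops out because $g^{(2)}(x,x)=0$ and the fields $x$ and $\Omega x$ commute. We obtain $3\,x\cdot W_3=\varphi_2|x|^2$, and so
$$\varphi_2(Z)=0. \tag{A2}$$

For constant orthonormal vectors $X,Y$ and a symmetric tensor field $F$, consider Saint-Venant's compatibility expression
$$\mathcal S_{XY}F=\partial_X^2F(Y,Y)+\partial_Y^2F(X,X)-2\,\partial_X\partial_YF(X,Y).$$
It vanishes whenever $F$ is a Lie derivative of $\delta$. Choose $X,Y$ with $\Omega X=\varpi Y$ and $\Omega Y=-\varpi X$, where $\varpi\neq0$. Both are orthogonal to $Z$. Put
$$\mathcal S=\mathcal S_{ZX}+\mathcal S_{ZY}-\mathcal S_{XY}.$$
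On quadratic tensor fields, $\mathcal S$ is a linear functional that depends only on $Z$ and on the plane of $X$ and $Y$. The rotations generated by $\Omega$ preserve both, so $\mathcal S(\mathcal L_{\Omega x}g^{(2)})=0$. Direct evaluation gives
$$\mathcal S(\varphi_2\delta)=4\varphi_2(Z),\qquad \mathcal S\big((\Omega x)(\Omega x)\big)=-6\varpi^2 .$$
Applying $\mathcal S$ to (A1) therefore yields $4\varphi_2(Z)+6c(o)\varpi^2=0$. This contradicts (A2). ∎

*Proof of Theorem 1(b).* The zeros of $W$ are the critical points of $T$, and these exist by compactness. At such a point $\nabla W=f\,\mathrm{Hess}\,T$ is symmetric, so $\Omega=0$.

If also $\lambda=0$, then $W_2$ is $f(o)$ times the gradient of the cubic Taylor term of $T$. But $\partial_i(V_b)_j-\partial_j(V_b)_i=4(b_ix_j-b_jx_i)$, so $b=0$, contrary to Lemma 1. Hence $\lambda\ne0$, and every critical point is a nondegenerate maximum or minimum.

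By Morse theory, $\Sigma$ has the homotopy type of a complex with one 0-cell for each minimum and no 1-cells. Since $\Sigma$ is connected, there is exactly one minimum, and likewise one maximum. By Reeb's theorem [14], $\Sigma$ is homeomorphic to $S^d$. ∎

## Appendix B. The flow generated by the tilt

The idea of recognising a sphere from a collapsing flow comes from the work of Obata and Lelong-Ferrand on conformal transformations [15]. Our flow is not conformal, and the collapse is produced by the term $c\,WW$.

Replacing $W$ by $-W$ reverses the signs of $\varphi$ and $c$. We may therefore assume $c\ge c_0>0$ and $|W|\le M$. In case (a) this follows from compactness. In case (c) it is the assumption to be contradicted. In both cases the flow $\psi_t$ of $-W$ is complete.

On the invariant open set where $W\ne0$, define
$$\alpha=\frac{g(W,\cdot)}{|W|^2},\qquad B=\frac{g}{|W|^2}-\alpha^2 .$$
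Equation (11) gives $\mathcal L_W|W|^2=2(\varphi-c|W|^2)|W|^2$, and therefore $\mathcal L_W(g/|W|^2)=2c|W|^2B$. Contracting with $W$ shows that $\mathcal L_W\alpha=0$. Hence $\mathcal L_WB=2c|W|^2B$, which integrates to
$$(\psi_t^*g)_x=|W(\psi_tx)|^2\big(\alpha^2+e^{-2I_t(x)}B\big),\qquad I_t(x)=\int_0^t(c|W|^2)(\psi_rx)\,dr .$$

Thus $\psi_t$ stretches the direction of $W$ by the factor $|W(\psi_tx)|/|W(x)|$. It stretches all orthogonal directions by $e^{-I_t}$ times that factor. For $t\ge0$ and $2\le j\le d$, its $j$-dimensional Jacobian is at most
$$\frac{|W(\psi_tx)|^j}{|W(x)|^j}\,e^{-(j-1)I_t}\le\frac{M^{j-2}}{c_0\,|W(x)|^j}\,\frac{dI_t}{dt}\,e^{-(j-1)I_t}.$$
Let $S$ be a compact $j$-dimensional submanifold, or a smooth $j$-chain, that avoids the zeros of $W$. Integrating over $t$ and over $S$ gives
$$\int_0^\infty\mathrm{Vol}_j(\psi_tS)\,dt\le\frac{M^{j-2}}{(j-1)\,c_0}\int_S|W|^{-j}<\infty. \tag{B1}$$

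**Lemma 3.** *If $\Sigma$ is compact and not simply connected, there is a constant $J$ such that every smoothly embedded closed $d$-ball $D\subset\Sigma$ satisfies $\mathrm{Vol}\,D\le J\,\mathrm{Area}\,\partial D$.*

*Proof.* In the universal cover, choose a connected, relatively compact open set $O$, with smooth or empty boundary, that contains at least two preimages of every point of $\Sigma$. It contains at most some finite number $n_0$ of preimages of each point.

Every lift $\tilde D$ of $D$ projects injectively, so $\mathrm{Vol}(O\setminus\tilde D)\ge\mathrm{Vol}\,\Sigma$. The $L^1$ Poincaré inequality on $O$, applied to the indicator function of $\tilde D$, gives
$$\mathrm{Vol}(O\cap\tilde D)\,\mathrm{Vol}(O\setminus\tilde D)\le J_O\,\mathrm{Area}(O\cap\partial\tilde D),$$
where $J_O$ depends only on $O$. Summing over the lifts proves the lemma with $J=n_0J_O/\mathrm{Vol}\,\Sigma$. ∎

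*Proof of Theorem 1(a).* If $W$ had no zero, (B1) would apply to $S=\Sigma$. This is impossible because $\psi_t\Sigma=\Sigma$. So $W$ has zeros, and by Lemma 2 there are finitely many.

Surround the zeros by disjoint small closed balls $D_i$, and let $E$ be the closure of the complement. If $\Sigma$ were not simply connected, Lemma 3 would give, for every $t\ge0$,
$$\mathrm{Vol}\,\Sigma=\mathrm{Vol}(\psi_tE)+\sum_i\mathrm{Vol}(\psi_tD_i)\le\mathrm{Vol}(\psi_tE)+J\sum_i\mathrm{Area}(\psi_t\partial D_i).$$
By (B1), the right side is integrable over $[0,\infty)$, while the left side is a positive constant. Hence $\Sigma$ is simply connected. This is all that Theorem 2 requires.

Now let $2\le j\le d-1$. Each class in $H_j(\Sigma;\mathbb Z)$ is represented by a smooth cycle $S$ that avoids the finite zero set. By (B1), the homologous cycles $\psi_tS$ include some of arbitrarily small volume. In a compact Riemannian manifold, every integral cycle of sufficiently small volume is a boundary [16]. So $H_j(\Sigma;\mathbb Z)=0$.

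Thus $\Sigma$ is a simply connected homology sphere, and hence a homotopy sphere. By the generalized Poincaré theorem [17], it is homeomorphic to $S^d$. ∎

*Proof of Theorem 1(c).* Let $S$ be one of the given spheres, with radius $R$. The map $\psi_t$ and its inverse move points by at most $Mt$. For $0\le t\le R/(2M)$, the surface $\psi_tS$ therefore encloses a ball of radius $R/2$. By the isoperimetric inequality, its area is at least $2^{1-d}\,\mathrm{Area}\,S$. Equation (B1) with $j=d-1$ then gives
$$c_0\le\frac{2^d\,M^{d-2}}{(d-2)\,m^{d-1}R}.$$
Letting $R\to\infty$ contradicts $c_0>0$. ∎
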